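\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\g}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\kk}{{\mathbf k}}
\newcommand{\mm}{{\mathbf m}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\numberwithin{equation}{section}

\begin{document}

\title[The Ford--Zaharescu conjecture for almost all primes]
{On the Ford--Zaharescu conjecture for zeros of the Riemann zeta
function: a mean square form for almost all primes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Ford and Zaharescu conjectured a second main term for the number of zeros
of the Riemann zeta function with $0<\g\le T$ for which the fractional
part of $\g\log p/2\pi$ lies in a given interval. We prove unconditionally
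that their formula holds in mean square over the position of the interval,
for almost all primes $p\le T$ in the sense of logarithmic density. We
also show that the discrepancy is $p^{-1/2+o(1)}$ for almost all $p\le T$.
\end{abstract}

\maketitle

%
\section{Introduction}
%

Let $\g$ run over the imaginary parts of the nontrivial zeros of
$\zeta(s)$, counted with multiplicity. The number of them in $(0,T]$ is
(\cite{T}, Theorem 9.4)
\be\label{NT}
N(T)=\frac{T}{2\pi}\log\frac{T}{2\pi e}+O(\log T).
\ee
For fixed $\alpha>0$, the numbers $\alpha\g$ are uniformly distributed in
$\T=\R/\Z$. Rademacher \cite{R} deduced this from the Riemann Hypothesis
(RH) and a formula of Landau \cite{L}, and Hlawka \cite{Hl} gave an
unconditional proof. Rademacher also saw that the frequencies
$$
\alpha_p=\frac{\log p}{2\pi}\qquad(p\text{ prime})
$$
are special. He predicted an excess of zeros with $\{\alpha_p\g\}$
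between $\frac14$ and $\frac34$.

Ford and Zaharescu \cite{FZ} found the shape of this bias. Write
$e(u)=e^{2\pi iu}$ and
\be\label{gp}
g_p(u)=-\frac{\log p}{\pi}\,\Re\sum_{k=1}^\infty p^{-k/2}e(-ku).
\ee
They proved that
\be\label{FZ}
\sum_{0<\g\le T}h(\alpha_p\g)=N(T)\int_\T h+T\int_\T hg_p+o(T)
\ee
for every $h\in C^2(\T)$, and on RH for every absolutely continuous $h$.
At these frequencies, their Conjecture A asserts that \eqref{FZ} remains
true, uniformly, when $h$ is the characteristic function of an interval
$I$. This is the case needed for Rademacher's prediction. It would also
determine the size of the discrepancy
$$
D_p(T)=\sup_I\left|\frac{\#\{0<\g\le T:\alpha_p\g\in I\}}{N(T)}-|I|\right|,
$$
namely
\be\label{Dconj}
D_p(T)\sim\frac{2\log p}{\pi}\,\frac{\arcsin(p^{-1/2})}{\log T}.
\ee
Kaczorowski \cite{K} had made parallel conjectures for weighted sums over
zeros.

Formula \eqref{FZ} has since been extended, for smooth $h$, to several
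frequencies at once \cite{FMZ} and to other $L$-functions
\cite{FSZ,BLTZ}. Much less is known for intervals. Ford, Soundararajan
and Zaharescu (\cite{FSZ}, Theorem 1) proved the lower bound implicit in
\eqref{Dconj} for fixed $p$. They also showed on RH that the error in
\eqref{FZ} is at most $(\alpha_p/2+o(1))T$ for every interval. This bound
is never smaller than the second main term, since
$$
\sup_I\Big|\int_Ig_p\Big|=\frac{2\alpha_p}{\pi}\arcsin(p^{-1/2})
\le\frac{\alpha_p}2,
$$
and for large $p$ it is too big by a factor of order $\sqrt p$. To obtain
Conjecture A, they assume RH together with a strong conjecture on primes in
short intervals or on the pair correlation of zeros.

The obstacle is the sum $\sum_{0<\g\le T}p^{ij\g}$ with $p^j>T^2$, about
which Landau's formula gives no information. We do not estimate any one of
these sums. We show instead that their \emph{total} effect, over all $j$
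and all $p$ in a very long range, is bounded, while the total size of the
main terms diverges like $\sum1/p$. This isolates the conjectured second
main term for intervals, without any unproved hypothesis.

Our results fall short of Conjecture A itself in two respects. We average
over the position of the interval. We also allow an exceptional set of
primes, which may depend on $T$ and from which we cannot exclude any
particular prime.

%
\section{Statement of results}
%

For a function $h:\T\to\R$ of bounded variation and $y\in\T$, put
$$
E_p(h,y;T)=\frac1T\sum_{0<\g\le T}h(\alpha_p\g-y)
-\frac{N(T)}T\int_\T h-\int_\T h(u-y)g_p(u)\,du .
$$
Let
$$
V_p(T)=\sup_h\int_\T|E_p(h,y;T)|^2\,dy,
$$
where the supremum is over all $h$ of total variation at most $2$. This
class contains the characteristic function of every interval.

\begin{thm}\label{thm1}
Fix $0<\eps\le\frac12$. For all sufficiently large $T$,
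$$
\sum_{p\le\exp((\log T)^{1-\eps})}\frac{V_p(T)}{\log^2p}\ll_\eps1 .
$$
\end{thm}

For comparison, the conditional estimate of \cite{FSZ} gives $O(1)$ for
each single term of this sum.

Let $P=P(T)$ be any function with $P\le T$ and $P\to\infty$. We say that a
statement holds for \emph{almost all primes $p\le P$} if the primes
$p\le P$ for which it fails satisfy
$$
\sum\frac1p=o(\log\log P)\qquad(T\to\infty).
$$
The second main term in \eqref{FZ} has order $Tp^{-1/2}\log p$ for a
typical interval, so errors should be measured against this quantity.

\begin{cor}\label{cor2}
Fix $\eta>0$. Almost all primes $p\le P$ have the following property. For
every interval $I\subset\T$, the inequality
$$
\Bigg|\sum_{\substack{0<\g\le T\\ \alpha_p\g\in I+y}}1
-|I|\,N(T)-T\int_{I+y}g_p\Bigg|\le\eta\,\frac{T\log p}{\sqrt p}
$$
holds for all $y\in\T$ outside a set of measure at most $\eta$.
\end{cor}

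\begin{proof}
By Chebyshev's inequality, it suffices that
$V_p(T)\le\eta^3p^{-1}\log^2p$. Put $P_0=\exp((\log T)^{1-\eps})$. By
Theorem \ref{thm1}, the primes $p\le P_0$ for which this fails have
$\sum1/p\ll_\eps\eta^{-3}$. If $P>P_0$, then
$$
\sum_{P_0<p\le P}\frac1p\le\eps\log\log T+O(1)\le2\eps\log\log P+O(1).
$$
Since $\eps$ is arbitrary, the result follows.
\end{proof}

In particular, the excess predicted by Rademacher occurs for most small
translates of his interval, and it has the conjectured size.

\begin{cor}\label{cor3}
Fix $\eta>0$. For almost all primes $p\le P$, and all
$y\in(-\frac14,\frac14)$ outside a set of measure at most $\eta$
(depending on $p$ and $T$),
$$
\sum_{\substack{0<\g\le T\\ |\{\alpha_p\g\}-\frac12-y|<\frac14}}1
=\frac{N(T)}2+\big(\cos2\pi y+O(\eta)\big)\frac{T\log p}{\pi^2\sqrt p}.
$$
The implied constant is absolute.
\end{cor}

\begin{proof}
By \eqref{gp},
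$$
\int_{1/4+y}^{3/4+y}g_p(u)\,du
=\frac{\log p}{\pi^2\sqrt p}\big(\cos2\pi y+O(p^{-1/2})\big).
$$
Apply Corollary \ref{cor2} and discard the primes $p\le\eta^{-2}$.
\end{proof}

The next result involves no averaging over intervals. It confirms the
exponent of $p$ in \eqref{Dconj}, and its lower bound has the conjectured
constant.

\begin{thm}\label{thm4}
Fix $\eta>0$. For almost all primes $p\le T$,
$$
\Big(\frac2\pi-\eta\Big)\frac{\log p}{\sqrt p\,\log T}
\le D_p(T)\le p^{-1/2+\eta}.
$$
Consequently $D_p(T)=p^{-1/2+o(1)}$ for almost all primes $p\le T$.
\end{thm}

Both theorems depend on showing that the frequencies $j\log p$ belonging to
different primes rarely coincide at the resolution $1/T$.

\begin{thm}\label{thm5}
Fix $0<\eps\le\frac12$, let $T$ be sufficiently large, and put
\be\label{params}
L=\log T,\qquad P_0=\exp(L^{1-\eps}),\qquad K=\lfloor L^{\eps/4}\rfloor .
\ee
There is a constant $C=C(\eps)$ such that, uniformly for $\xi\in\R$ and
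$1\le J\le P_0^2$,
$$
\#\{(p,j):\ p\le P_0,\ 1\le j\le J,\ |j\log p-\xi|\le1/T\}
\ll_\eps J^{C/K}.
$$
\end{thm}

The standard lower bound for a linear form in two logarithms would let us
treat primes up to about $\exp((\log T)^{1/3})$. These carry only a third
of the sum $\sum_{p\le T}1/p$. Theorem \ref{thm5} is related to Loxton's
bound \cite{Lo} for the number of perfect powers in a short interval. Its
proof uses the interpolation determinants and the zero lemma of Laurent,
Mignotte and Nesterenko \cite{LMN}, with a subdivision into short intervals
as in the method of Bombieri and Pila \cite{BP}. Diophantine information
about logarithms also enters the work of Ford, Meng and Zaharescu
\cite{FMZ}, and that of Li and Radziwi\l\l\ \cite{LR} on vertical
arithmetic progressions.

%
\section{Proof of Theorem \ref{thm1}}
%

We keep the notation \eqref{params}, and implied constants may depend on
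$\eps$. For integers $n\ge2$ put
$$
W(n)=\frac1T\sum_{0<\g\le T}n^{i\g},\qquad
\Delta(n)=W(n)+\frac{\Lambda(n)}{2\pi\sqrt n}.
$$
When $t>0$ is not an ordinate, we have $N(t)=\vartheta(t)/\pi+1+S(t)$.
Here $\vartheta$ is the Riemann--Siegel theta function and
$S(t)\ll\log(2+t)$ (see \cite{T}, \S\S9.3--9.4). Let $x=T^{1/10}$ and
$$
R(t)=S(t)+\frac1\pi\sum_{2\le m\le x}
\frac{\Lambda(m)}{\sqrt m\,\log m}\sin(t\log m).
$$
The one deep fact about $\zeta(s)$ that we need is due to Selberg.

\begin{lem}\label{lem1}
We have $\int_0^TR(t)^2\,dt\ll T$.
\end{lem}

\begin{proof}
Selberg (\cite{S}, Theorem 4) proved unconditionally that
$$
\int_U^{2U}\Big|S(t)+\frac1\pi\sum_{p\le x}
\frac{\sin(t\log p)}{\sqrt p}\Big|^2dt\ll U
\qquad(U^{1/40}\le x\le U).
$$
Apply this with $U=2^k\sqrt T\le T$, $k\ge0$. The higher prime powers in
$R$ have bounded mean square on $[0,T]$, by the mean value theorem for
Dirichlet polynomials. For $t\le\sqrt T$, the trivial bound
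$R(t)\ll\sqrt x$ is enough.
\end{proof}

\begin{lem}\label{lem2}
Uniformly for integers $n\ge2$,
$$
\frac{\Delta(n)}{\log n}=-\frac iT\int_0^TR(t)n^{it}\,dt+O(T^{-1/20}).
$$
\end{lem}

\begin{proof}
Partial summation gives
$$
TW(n)=\frac1\pi\int_0^T\vartheta'(t)n^{it}\,dt
-i\log n\int_0^TS(t)n^{it}\,dt+O(L).
$$
Since $\vartheta'(t)\ll\log(2+t)$ and $\vartheta''(t)\ll(1+t)^{-1}$,
integration by parts shows that the first integral is $O(L)$.

For $m\le x$ and $m\ne n$ we have $|\log(n/m)|\ge1/(2x)$. Hence
$$
\frac1T\int_0^T\big(S(t)-R(t)\big)n^{it}\,dt
=-\frac{i\Lambda(n)}{2\pi\sqrt n\,\log n}
+O\Big(\frac{x^{3/2}}T+x^{-1/2}\Big).
$$
The main term comes from $m=n$ when $n\le x$, and is absorbed by the error
term when $n>x$. The lemma follows on combining the two formulas.
\end{proof}

Call a finite set of real numbers \emph{well spaced} if any two of its
elements differ by at least $1/T$.

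\begin{lem}\label{lem3}
Let $\mathcal X$ be well spaced. For $f\in L^2[0,2T]$,
\be\label{LS}
\sum_{\xi\in\mathcal X}\Big|\int_0^{2T}f(t)e^{i\xi t}\,dt\Big|^2
\ll T\int_0^{2T}|f(t)|^2\,dt .
\ee
If moreover $\mathcal X\subset(0,\Xi]$ with $\Xi\ge1$, then
\be\label{LSzeros}
\sum_{\xi\in\mathcal X}\Big|\frac1T\sum_{0<\g\le T}e^{i\xi\g}\Big|^2
\ll\Xi L^2 .
\ee
\end{lem}

\begin{proof}
Inequality \eqref{LS} is the dual of the mean value estimate
$$
\int_0^{2T}\Big|\sum_{\xi\in\mathcal X}c_\xi e^{i\xi t}\Big|^2dt
\ll T\sum_{\xi\in\mathcal X}|c_\xi|^2
$$
(\cite{MV}, Corollary 2). For \eqref{LSzeros}, let $f(t)$ be $\Xi$ times
the number of $\g\in(0,T]$ with $\g\le t\le\g+1/\Xi$. By \eqref{NT} we have
$f\ll\Xi L$ and $\int f\ll TL$, so $\int f^2\ll\Xi TL^2$. Also
$$
\int_0^{2T}f(t)e^{i\xi t}\,dt
=\frac{e^{i\xi/\Xi}-1}{i\xi/\Xi}\sum_{0<\g\le T}e^{i\xi\g},
$$
and the first factor on the right has modulus at least $\frac12$. Now apply
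\eqref{LS}.
\end{proof}

We turn to the theorem. Let $h$ have total variation at most $2$. Its
Fourier coefficients $c_j=\int_\T h(u)e(-ju)\,du$ then satisfy
$|c_j|\le1/(\pi|j|)$ for $j\neq0$. The function $y\mapsto E_p(h,y;T)$ is
real and has mean zero. By \eqref{gp},
$$
\int_\T E_p(h,y;T)e(jy)\,dy=c_j\,\Delta(p^j)\qquad(j\ge1).
$$
Parseval's identity gives
$V_p(T)\le2\pi^{-2}\sum_{j\ge1}j^{-2}|\Delta(p^j)|^2$. It therefore
suffices to prove
\be\label{goal}
\sum_{p\le P_0}\sum_{j=1}^\infty
\frac{|\Delta(p^j)|^2}{(j\log p)^2}\ll1 .
\ee

We use Theorem \ref{thm5} in the following form. For $1\le J\le P_0^2$,
\be\label{split}
\{j\log p:\ p\le P_0,\ 1\le j\le J\}
\text{ is a union of $O(J^{C/K})$ well spaced sets.}
\ee
Indeed, suppose that no closed interval of length $2/T$ contains more than
$m$ of these numbers. Arrange them in increasing order and sort them by
their index modulo $m$. This gives $m$ well spaced sets.

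First consider the terms of \eqref{goal} with $j\le L^5$. Since
$L^{5C/K}\ll1$, their frequencies form $O(1)$ well spaced sets. Apply Lemma
\ref{lem2}, and then \eqref{LS} with $f=R$ on $[0,T]$ and $f=0$ elsewhere.
By Lemma \ref{lem1}, these terms contribute
$$
\ll\frac1T\int_0^TR(t)^2\,dt+P_0L^5T^{-1/10}\ll1 .
$$

In the remaining terms we may replace $\Delta(p^j)$ by $W(p^j)$, because
$\sum_p\sum_{j\ge2}p^{-j}$ converges. Let $L^5\le U<P_0^2$, and consider
the terms with $U<j\le\min(2U,P_0^2)$. Their frequencies lie in $(0,2UL]$.
By \eqref{split} they form $O(U^{1/5})$ well spaced sets when $T$ is large.
By \eqref{LSzeros}, these terms contribute
$$
\ll U^{-2}\cdot U^{1/5}\cdot UL^3=L^3U^{-4/5}.
$$
Summing over $U=2^kL^5$, $k\ge0$, gives $O(1/L)$.

Finally, $W(n)\ll L$ by \eqref{NT}. The terms with $j>P_0^2$ therefore
contribute $O(L^2/P_0)$. This proves \eqref{goal}, and with it Theorem
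\ref{thm1}.

%
\section{Proof of Theorem \ref{thm4}}
%

For the lower bound, apply Corollary \ref{cor3} with $P=T$ and with a small
number $\delta$ in place of $\eta$. Some $y\in[-\delta,\delta]$ lies
outside the exceptional set. Hence, for almost all $p\le T$,
$$
D_p(T)\ge(1-O(\delta))\frac{T}{N(T)}\,\frac{\log p}{\pi^2\sqrt p}.
$$
The required bound follows from \eqref{NT} when $\delta$ is small enough.

For the upper bound, let $2\le X\le P_0$. The Erd\H os--Tur\'an inequality
(\cite{KN}, Ch.~2, Theorem 2.5) gives
$$
D_p(T)\ll\frac1X+\frac1L\sum_{j\le X}\frac{|W(p^j)|}j .
$$
By \eqref{split} and \eqref{LSzeros}, for $1\le U\le X$ we have
$$
\sum_{p\le X}\ \sum_{\substack{U\le j<2U\\ j\le X}}\frac{|W(p^j)|^2}{j}
\ll X^{C/K}L^2\log X .
$$
Cauchy's inequality and summation over $U=2^k$ now yield
$$
\sum_{p\le X}D_p(T)^2
\ll\frac1X+\frac{\log X}{L^2}\sum_{p\le X}\sum_{j\le X}\frac{|W(p^j)|^2}j
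\ll X^{C/K}\log^3X .
$$
For large $T$ we have $C/K\le\eta/2$. The number of primes in $(X/2,X]$
with $D_p(T)>p^{-1/2+\eta}$ is then $O_{\eps,\eta}(X^{1-\eta})$. It follows
that the primes $p\le P_0$ violating the upper bound have
$\sum1/p\ll_{\eps,\eta}1$. The primes in $(P_0,T]$ have reciprocal sum at
most $\eps\log\log T+O(1)$, and $\eps$ is arbitrary. This proves the upper
bound.

Almost all primes $p\le T$ satisfy $\log p\ge(\log\log T)^2$. For these
primes $\log T=p^{o(1)}$, so the last assertion follows on letting $\eta$
tend to zero sufficiently slowly.

%
\section{Proof of Theorem \ref{thm5}}
%

We may assume $\xi\ge\frac12$, since otherwise there are no solutions. Each
prime occurs in at most one solution. Put
$$
r=\lfloor4/\eps\rfloor+2,\qquad C=12r+36,\qquad
H=\max(K,\log J),\qquad Y=\lceil e^{CH/K}\rceil .
$$
Then $K\le H\le2L^{1-\eps}$, $2\le Y\le T$ and $Y\ll J^{C/K}$. Divide
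$[0,\log P_0]$ into $Y$ equal intervals. It suffices to show that none of
them contains $\log p$ for $r$ different solutions $(p,j)$.

Suppose that $(p_1,j_1),\dots,(p_r,j_r)$ are such solutions. We construct a
nonsingular integer matrix and then show that its determinant has absolute
value less than $1$.

Let $Q=j_1\cdots j_r$. For a vector $\kk=(k_1,\dots,k_r)$ of nonnegative
integers, write $|\kk|=k_1+\dots+k_r$ and
$$
x_\kk=Q\sum_{i=1}^r\frac{k_i}{j_i},\qquad
y_\kk=\prod_{i=1}^rp_i^{k_i},\qquad
u_\kk=\frac{\xi x_\kk}Q .
$$
Thus $x_\kk$ and $y_\kk$ are integers, with $x_{\kk+\mm}=x_\kk+x_\mm$ and
$y_{\kk+\mm}=y_\kk y_\mm$. For $|\kk|\le2K$ we have
\be\label{approx}
|u_\kk-\log y_\kk|\le2K/T,\qquad y_\kk\le P_0^{2K}\le T^{1/2}.
\ee
These $y_\kk$ are distinct by unique factorization, so their logarithms
differ by at least $T^{-1/2}$. By \eqref{approx}, the corresponding $x_\kk$
are also distinct.

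Put
$$
Z=L^{1-\eps/4},\qquad A=\lfloor Z/H\rfloor,\qquad M=AK .
$$
Then $ZK/(2H)\le M\le Z$. Since $(r-1)\eps/4>1$, the number of vectors with
$|\kk|=K$ is at least
\be\label{many}
\frac{K^{r-1}}{(r-1)!}>L>M .
\ee

We claim that the matrix
\be\label{matrix}
\big(x_\kk^a\,y_\kk^b\big),
\ee
with rows indexed by the vectors with $|\kk|=2K$ and columns indexed by
$0\le a<A$, $0\le b<K$, has rank $M$. If not, there are nonzero polynomials
$F_1,\dots,F_s$ of degree less than $A$, with $1\le s\le K$, and distinct
integers $b_1,\dots,b_s$, such that
\be\label{vanish}
\sum_{i=1}^sF_i(x_\kk)\,y_\kk^{b_i}=0\qquad(|\kk|=2K).
\ee
Choose distinct vectors $\mm_1,\dots,\mm_s$ with $|\mm_\nu|=K$, and
consider the polynomial
$$
\Phi(z)=\det\big(F_i(z+x_{\mm_\nu})\,y_{\mm_\nu}^{b_i}\big)_{1\le\nu,i\le s}.
$$
Its degree is at most $d=\sum_i\deg F_i<M$. The coefficient of $z^d$ is the
product of the leading coefficients of the $F_i$, multiplied by
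$\det(y_{\mm_\nu}^{b_i})$. This last determinant is nonzero, because by
Descartes' rule a nonzero polynomial with at most $s$ terms has fewer than
$s$ positive roots. So $\Phi$ is not identically zero.

On the other hand, let $|\kk|=K$ and apply \eqref{vanish} to
$\kk+\mm_1,\dots,\kk+\mm_s$. This shows that the nonzero vector
$(y_\kk^{b_i})_i$ lies in the kernel of the matrix defining $\Phi(x_\kk)$.
Hence $\Phi(x_\kk)=0$. By \eqref{many}, $\Phi$ has more than $M$ roots,
which is impossible. The claim follows.

Let $\mathcal M$ be a nonsingular $M\times M$ submatrix of \eqref{matrix}.
Its entries are integers, so
\be\label{lower}
|\det\mathcal M|\ge1 .
\ee

For the upper bound, put $u_0=2K\log p_1$ and $\varrho=3K\log P_0$. The
numbers $\log p_i$ differ by at most $Y^{-1}\log P_0$. Hence
\eqref{approx} gives
\be\label{close}
|u_\kk-u_0|\le\varrho/Y\qquad(|\kk|=2K).
\ee
Consider the entire functions
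$$
f_{a,b}(u)=(Qu/\xi)^ae^{bu}\qquad(0\le a<A,\ 0\le b<K).
$$
On the disc $|u-u_0|\le\varrho$ we have $|u|\le2\varrho\le L$ and
$|Qu/\xi|\le2LJ^r\le e^{(r+1)H}$. Also $2K\varrho\le6L^{1-\eps/2}\le Z$.
Therefore, on this disc,
$$
|f_{a,b}(u)|\le B,\qquad\text{where }B=e^{(r+2)Z}.
$$

Let $n=\lfloor M/2\rfloor$. By \eqref{close} and Cauchy's estimates, the
first $n$ terms of the Taylor series of $f_{a,b}$ about $u_0$ approximate
$f_{a,b}(u_\kk)$ to within $2BY^{-n}$. By \eqref{approx},
$$
x_\kk^a\,y_\kk^b=f_{a,b}(u_\kk)\big(1+O(K^2/T)\big).
$$
We may therefore write $\mathcal M=\mathcal M_1+\mathcal M_2$, where
$\mathcal M_1$ is the matrix of values of the Taylor polynomials. Every
column of $\mathcal M_1$ is a linear combination of the $n$ vectors
$((u_\kk-u_0)^v)_\kk$, $0\le v<n$, so $\mathcal M_1$ has rank at most $n$.
Its entries have absolute value at most $3B$. The entries of $\mathcal M_2$
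have absolute value at most $B\delta$, where
$$
\delta=2Y^{-n}+T^{-1/2}.
$$
Since $n\ge M/3\ge ZK/(6H)$, we have $Y^{-n}\le e^{-CZ/6}=e^{-(2r+6)Z}$. As
$Z=o(L)$, it follows that $\delta\le4e^{-(2r+6)Z}$ for large $T$.

Expand $\det(\mathcal M_1+\mathcal M_2)$ by linearity in the columns. Of
the $2^M$ resulting determinants, those with more than $n$ columns from
$\mathcal M_1$ vanish. Each of the others has at least $M/2$ columns from
$\mathcal M_2$. Consequently
$$
|\det\mathcal M|\le2^MM!\,(3B)^M\delta^{M/2}
\le\big(6MB\sqrt\delta\,\big)^M\le\big(12Ze^{-Z}\big)^M<1
$$
for large $T$. This contradicts \eqref{lower} and proves Theorem
\ref{thm5}.

\end{document}
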